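# PRECLUSTERED SUBJETS IN HADRON COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a hadron-collider jet contains a given number of subjets is summed to all orders in $\alpha_s$, for particles that are first preclustered with a small radius. The three leading towers of logarithms of the resolution and of the precluster radius are obtained, for every multiplicity and with full colour. Preclustering with the $k_\perp$, Cambridge/Aachen and anti-$k_\perp$ algorithms first gives different rates in the third tower, and the differences are found in closed form.

## 1 Introduction

Seymour's review [1] ends with the resummation of subjet rates by Forshaw and Seymour [2]. This keeps the terms $\alpha_s^mL^{2m}$ and $\alpha_s^mL^{2m-1}$, now called next-to-double-logarithmic (NDL) accuracy. It could not be compared with data, because the experiment preclustered its calorimeter cells. The review proposes a first pass of the inclusive $k_\perp$ algorithm with a small radius, and leaves open whether the resulting logarithms can be summed.

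Later work has gone part of the way. Gerwick, Gripaios, Schumann and Webber [3] found the rates of small-radius jets at NDL accuracy, where the three standard algorithms cannot be told apart. Medves, Soto-Ontoso and Soyez [4,5] reached the next tower, $\alpha_s^mL^{2m-2}$ (NNDL). Their result is for the mean multiplicity, without preclustering, and in hadron collisions it treats the second wide-angle gluon at leading colour. The resummations of Ref. [6] sum logarithms of the radius but not those of a soft threshold.

Here we obtain the whole distribution at NNDL accuracy, with preclustering and with full colour. Like the papers just cited, we take the soft and collinear factorization of QCD as given. All calculations and checks are analytical.

## 2 Jet definitions

### 2.1 Cluster algorithms and preclustering

Let $\Delta$ denote distance in rapidity and azimuth. An inclusive cluster algorithm [7] of radius $R$ uses
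$$d_{ij}=\min(p_{Ti}^{2p},p_{Tj}^{2p})\,\Delta_{ij}^2/R^2,\qquad d_{iB}=p_{Ti}^{2p},$$
with $p=1,0,-1$ for $k_\perp$, Cambridge/Aachen (C/A) and anti-$k_\perp$.

We run any one of these with a small radius $r$ and call its outputs preclusters. These are the inputs to a second algorithm, again any of the three, with fixed radius $R<\pi/2$. We select a jet of transverse momentum $E_T$ in dijet or boson-plus-jet production, with no cuts on further radiation. Below, "energy" always means momentum transverse to the beam.

### 2.2 Counting subjets

We treat two ways of assigning an integer $n$ to the jet.

In the *inclusive count*, $n$ is the number of its preclusters with energy above $E_c$. This is the observable of Ref. [3].

In the *Lund count*, its preclusters are reclustered with C/A, and $n$ is the number of mergings with $\min(p_{Ti},p_{Tj})\Delta_{ij}>k_c$. The jet then has $n+1$ subjets. For $r\to0$ this is the observable of Ref. [5]. At NDL accuracy it agrees with the exclusive $k_\perp$ count of Refs. [1,2], with $k_c^2=y_{\rm cut}E_T^2$.

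Write $P_n$ for the rates and $G(u)=\sum_nu^nP_n$. The symbol $L$ stands for any of $\ln(R/r)$, $\ln(E_T/E_c)$ and $\ln(E_T/k_c)$. Powers of the small ratios are neglected.

## 3 Jet structure

### 3.1 All-orders resummation with preclustering

Let $a=\alpha_s/2\pi$, and let $C_i$ be $C_F$ for a quark and $C_A$ for a gluon. The two counts differ in the weight $v$ of a branching at angle $\theta$ with softer energy $\omega$, the weight $Z^0$ of a precluster, and the threshold energy $\omega_r$ at angle $r$:

| | $v(\omega,\theta)$ | $Z^0(E)$ | $\omega_r$ |
|---|---|---|---|
| inclusive | $1$ | $u^{\Theta(E>E_c)}$ | $E_c$ |
| Lund | $u^{\Theta(\omega\theta>k_c)}$ | $1$ | $k_c/r$ |

The generating function $Z_i(E,\theta)$ describes a parton of energy $E$ radiating out to angle $\theta$. With $\bar z=1-z$ and $f_i=v(\omega,\theta)Z_i(\omega,\theta)$, it obeys
$$
\begin{aligned}
\frac{\partial Z_i(E,\theta)}{\partial\ln\theta^2}={}&\sum_{jk}\int_0^1\!dz\;a(z\bar zE\theta)\,P_{i\to jk}(z)\Big[v\,Z_j(zE,\theta)Z_k(\bar zE,\theta)-Z_i(E,\theta)\Big]\\
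&+2C_ia^2Z_i(E,\theta)\int_0^E\!\frac{d\omega}{\omega}\Big[K(f_g-1)+D_g(f_g^2-f_g)+D_q(f_q^2-f_g)+c_i(v-1)f_g\Big].
\end{aligned}\tag{1}
$$
The splitting functions are
$$P_{q\to qg}=C_F\frac{1+z^2}{\bar z},\quad P_{g\to gg}=C_A\Big(\frac1{z\bar z}-2+z\bar z\Big),\quad P_{g\to q\bar q}=\frac{n_f}2(z^2+\bar z^2).$$
The $\overline{\rm MS}$ coupling runs at one loop and may be frozen below $\omega_rr$. Where no scale is shown, its choice is beyond our accuracy. The constants are
$$
K=C_A\Big(\frac{67}{18}-\frac{\pi^2}6\Big)-\frac{5n_f}9,\quad D_g=C_A\Big(\frac{\pi^2}6-\frac{67}{18}\Big),\quad D_q=\frac{13n_f}{18},\quad c_i=\frac{\pi^2}{54}(2C_A-5C_i).\tag{2}
$$
These four numbers already appear in the mean multiplicity of Ref. [4], but the rates also require the nonlinear terms that they multiply.

Preclustering enters through the initial condition
$$
Z_i(E,r)=Z^0(E)\Big[1+\tfrac12t^2(u-1)(d_0+u\,d_1)\Big],\qquad t=2a\,\Theta(E>\omega_r)\ln\frac E{\omega_r},\tag{3}
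$$
where
$$
d_1=-\frac{\pi^2}{54}C_i(2C_A+4C_i),\qquad
d_0=\frac{\pi^2}{54}C_i\times\begin{cases}9C_A&\text{anti-}k_\perp,\\ 4C_A-C_i&\text{C/A},\\ 2C_A-5C_i&k_\perp.\end{cases}\tag{4}
$$

Finally, let $\sigma$ be the NLO jet cross section, and $d\sigma_B$ the Born cross section with measured parton $i$. With every $Z$ and $v$ evaluated at $(E_T,R)$,
$$
\sigma\,G(u)=\int d\sigma_B\,Z_i\,\mathcal S+\sum_i\delta\sigma_i\,Z_i+\sum_{jk}\delta\sigma_{jk}\,v\,Z_jZ_k .\tag{5}
$$
The factor $\mathcal S$ contains the soft wide-angle radiation, including that from the initial state:
$$
\begin{aligned}
\mathcal S={}&\Big\langle\exp\Big[\mathbf\Gamma\!\int_0^{E_T}\!\frac{d\omega}\omega\,2a(\omega R)\big(f(\omega)-1\big)\Big]\Big\rangle+a(v-1)\langle\mathbf\Gamma'\rangle\\
&+4a^2\int_0^{E_T}\!\frac{d\omega_1}{\omega_1}\int_0^{\omega_1}\!\frac{d\omega_2}{\omega_2}\big(f(\omega_2)-1\big)\big(e_0+f(\omega_1)\,e_1\big).
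\end{aligned}\tag{6}
$$
Here $f(\omega)=f_g(\omega,R)$, and $\langle\cdots\rangle$ is the normalized expectation in the Born colour state. The coefficients $\mathbf\Gamma$, $\mathbf\Gamma'$, $e_0$, $e_1$ and $\delta\sigma$ are given in Sect. 3.5. They do not depend on $u$, $r$ or the threshold.

**Equations (1)–(6) give every term $\alpha_s^mL^j$ with $j\ge2m-2$ in every $P_n$.** Sections 3.2–3.5 derive this.

### 3.2 The configurations that contribute

We use colour coherence in its usual form [8]. If some partons are much closer to each other than to the rest, their matrix element factorizes. At larger angles they radiate, and are clustered, as their parent would be.

A final state can therefore be arranged as a tree of *groups*. A group is a set of branchings at comparable angles, together with its virtual corrections. Its angular scale is either integrated logarithmically between $r$ and $R$, or pinned near one of them. Groups far below $r$ cancel by unitarity.

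A group of order $a^k$ gives at most $k$ logarithms of energy and at most one of angle. Call $2k$ minus its total number of logarithms its *deficit*. Deficits add over the tree, and expanding the running coupling only increases them. We need the trees of total deficit at most two, so the following list of groups is exhaustive.

| position | order | energies | deficit |
|---|---|---|---|
| between the radii | $a$ | any | 0, 1 |
| between the radii | $a^2$ | a branching and a much softer gluon | 1, 2 |
| between the radii | $a^2$ | a soft pair of comparable energies | 2 |
| between the radii | $a^3$ | three strongly ordered gluons | 2 |
| at $r$ or $R$ | $a$ | any | 1, 2 |
| at $r$ or $R$ | $a^2$ | two strongly ordered gluons | 2 |

By the *cascade* we mean the first line of Eq. (1) with initial condition $Z^0$. It is correct whenever angles are strongly ordered, so it contains the first row exactly, including energy conservation. For each other row we calculate the exact result minus that of the cascade.

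A correction of deficit two is needed only once in a tree, surrounded by double-logarithmic emissions. Factors of order one in the arguments of the functions multiplying it are then immaterial.

### 3.3 Between the two radii

#### 3.3.1 Strongly ordered gluons

A soft gluon of momentum $q$, energy $\omega$ and position $y$ is emitted with probability $2a\,(d\omega/\omega)(d^2y/\pi)\,\mathbf W(y)$, where
$$
\mathbf W(y)=-\sum_{k<l}\mathbf T_k\!\cdot\!\mathbf T_l\;w_{kl}(y),\qquad w_{kl}=\frac{\omega^2\,p_k\cdot p_l}{2\,(p_k\cdot q)(p_l\cdot q)} .\tag{7}
$$
For a gluon at $x$ and a much softer one at $y$, the corresponding factor for any number of hard partons is [9]
$$
\mathbf W_2=\tfrac12\{\mathbf W(x),\mathbf W(y)\}-\frac{C_A}2\sum_{k<l}\mathbf T_k\!\cdot\!\mathbf T_l\,w_{kl}(x)\big[w_{kx}(y)+w_{xl}(y)-w_{kl}(y)\big].\tag{8}
$$
If these gluons carry weights $f$ and $f'$, the real and virtual terms sum to
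$$(f'-1)\big[f\,\mathbf W_2-\tfrac12\{\mathbf W(x),\mathbf W(y)\}\big].\tag{9}$$

For now, let the weights be arbitrary functions of energy, representing everything that happens within a very small distance $\rho$ of a parton. Separations of order $\rho$ only redefine the weights. We may therefore remove discs of radius $\rho$ from the integrals and drop powers of $\rho$. Put $L_{kl}=\ln(\Delta_{kl}^2/\rho^2)$.

At small angles $w_{kl}=\Delta_{kl}^2/(\Delta_{ky}^2\Delta_{yl}^2)$. Regard positions as complex numbers and set $\zeta=(y-x_k)/(y-x_l)$, so that $w_{kl}\,d^2y=d^2\zeta/|\zeta|^2$. In the half-plane $|\zeta|<1$,
$$
L_{ky}=L_{kl}+\eta-\delta,\qquad L_{yl}=L_{kl}-\delta,\qquad \eta=\ln|\zeta|^2,\quad\delta=\ln|1-\zeta|^2,\tag{10}
$$
and the other half-plane follows from $k\leftrightarrow l$. The average of $\delta$ over the phase of $\zeta$ vanishes. Hence
$$
\int\frac{d^2y}\pi\,w_{kl}=2L_{kl},\qquad\int\frac{d^2y}\pi\,w_{kl}\,(L_{ky}+L_{yl}-L_{kl})=L_{kl}^2 .\tag{11}
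$$
Define $S_m=-\sum_{k<l}\mathbf T_k\!\cdot\!\mathbf T_l\,L_{kl}^m$. Integrated over position, one and two soft gluons give
$$
2(f-1)S_1\qquad\text{and}\qquad(f'-1)\big[4(f-1)S_1^2+f\,C_AS_2\big].\tag{12}
$$

A branching $i\to jk$ at angle $\theta$, hard or soft, changes $2S_1$ by $(C_j+C_k-C_i)\ln(\theta^2/\rho^2)$. This is exactly the change in the cascade, so the second row needs no correction. The one exception is a gluon at the threshold of the Lund count, whose weight depends on its position. It is treated in Sect. 3.4.2.

A group between the radii does not depend on its surroundings, so for the fourth row we may choose them. Take a colour-singlet pair $k,l$, each with Casimir $C_i$. A correction would appear as a term of order $a^3$ proportional to $L_{kl}$.

If the hardest gluon is virtual, Eq. (12) is already the cascade result. If it is real, there are three partons and the colour products are numbers. With its position parametrized as in Eq. (10),
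$$
S_m=\Big(C_i-\frac{C_A}2\Big)L_{kl}^m+\frac{C_A}2\big[(L_{kl}+\eta-\delta)^m+(L_{kl}-\delta)^m\big].
$$
At $\delta=0$, Eq. (12) is again the cascade result. It describes two partons radiating over an angular range $L_{kl}$ and a gluon radiating over a range $L_{kl}+\eta$.

The remainder is a quadratic polynomial in $\delta$. Its linear term averages to zero. Its quadratic term has a coefficient independent of $L_{kl}$ and $\eta$, and
$$\int_{|\zeta|<1}\frac{d^2\zeta}{\pi|\zeta|^2}\,\delta^2=\sum_{m\ge1}\frac2{m^3}$$
contains no logarithm. The fourth row therefore vanishes, for arbitrary weights and with full colour. This is a form of the exact angular ordering of Ref. [8].

In this comparison the softer gluons were integrated at a fixed position of the hardest. We keep that order of integration at both boundaries.

#### 3.3.2 Soft pairs

The total rate for emitting a soft gluon or a correlated soft pair is that of a single gluon with coupling $a(1+aK)$ [10]. This gives the $K$ term of Eq. (1). We also need the part of this rate that consists of two partons.

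Let $\mu$ be the squared mass of the pair divided by its squared transverse momentum relative to the emitter. By Eqs. (2.11) and (2.15) of Ref. [11], the pair rate relative to the single-gluon rate is
$$
a\,\frac{d\mu}{\mu(1+\mu)}\Big[C_A\Big(\ln\frac{1+\mu}{\mu^2}-\frac{11}6\Big)+\frac{n_f}3\Big],
$$
the two terms being $gg$ and $q\bar q$. In the cascade it is $aP(z)\,dz\,d\mu/\mu$, and angular ordering requires $\mu<z\bar z$. Integrating both over $\mu>e^{-\ell}$, for large $\ell$, gives the following in units of $a$:

| | exact | cascade |
|---|---|---|
| $gg$ | $C_A\big(\ell^2-\frac{11}6\ell-\frac{\pi^2}6\big)$ | $C_A\big(\ell^2-\frac{11}6\ell-\frac{\pi^2}3+\frac{67}{18}\big)$ |
| $q\bar q$ | $\frac13n_f\ell$ | $n_f\big(\frac13\ell-\frac{13}{18}\big)$ |

The differences are $D_g$ and $D_q$. Since the total rate is fixed, each replaces the weight of one gluon by that of two partons. This gives the terms $D_g(f_g^2-f_g)$ and $D_q(f_q^2-f_g)$.

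### 3.4 The precluster boundary

#### 3.4.1 Two gluons

All three algorithms separate two partons exactly when $\Delta>r$, so there is no correction at order $a$.

Now take a parton $i$ and two strongly ordered gluons above threshold. Their energy integrals give $t^2/2$. Let $\Delta_1$ and $\Delta_2$ be their distances from $i$, gluon 1 being the harder. Equation (8) becomes
$$
W_2=\frac{C_i^2}{\Delta_1^2\Delta_2^2}+\frac{C_iC_A}2\,U,\qquad U=\frac1{\Delta_1^2\Delta_{12}^2}+\frac1{\Delta_2^2\Delta_{12}^2}-\frac1{\Delta_1^2\Delta_2^2}.\tag{13}
$$
Gluon 2 gives a factor $u-1$ if it forms its own precluster, and otherwise cancels against its virtual correction. A real gluon 1 has weight $u$ if $\Delta_1>r$ and weight 1 if $\Delta_1<r$. A virtual gluon 1 contributes as it does in the cascade.

This establishes the form of Eq. (3). The constants $d_1$ and $d_0$ are the integrals of $W_2$ over the configurations in which gluon 2 is separate, minus the cascade, for $\Delta_1>r$ and $\Delta_1<r$ respectively.

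Each term of Eq. (13) has the form $1/(b_1^2b_2^2)$, where $b_1,b_2,b_3$ are the sides of the triangle formed by the partons. It turns the measure $d^2x\,d^2y/\pi^2$ into $4\,d\ln b_1\,d\ln b_2$ times an azimuthal average.

The fraction of azimuths with $b_3<r$ is $\chi/\pi$, where $\chi$ is the angle opposite $r$ in the triangle with sides $b_1,b_2,r$. Let $\alpha$ and $\beta$ be its other angles. The sine rule gives
$$\frac{\partial(\ln b_1,\ln b_2)}{\partial(\alpha,\beta)}=\cot\alpha\cot\beta+\cot\chi\,(\cot\alpha+\cot\beta)=1,$$
a change of variables that we borrow from Passare [12].

Each ordering of the three angles occupies a triangle of area $\pi^2/12$ in the $(\alpha,\beta)$ plane. At its centroid the angles are $\pi/9$, $5\pi/18$ and $11\pi/18$. Since the integrand is linear in $\chi$, we obtain
$$
\begin{aligned}
b_3<r<b_1,b_2:&\qquad J_1=2\cdot\tfrac{\pi^2}3\cdot\tfrac19=4\,\tfrac{\pi^2}{54},\\
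b_1,b_3<r<b_2:&\qquad J_2=\tfrac{\pi^2}3\cdot\tfrac5{18}=5\,\tfrac{\pi^2}{54},\\
b_1,b_2<r<b_3:&\qquad J_3=2\cdot\tfrac{\pi^2}3\cdot\big(1-\tfrac{11}{18}\big)=14\,\tfrac{\pi^2}{54}.
\end{aligned}\tag{14}
$$
We also need the part of $J_2$ with $b_3<b_1$. With $s=b_2/b_1$ it is
$$
J_4=\frac4\pi\int_1^2\frac{ds}s\,\ln s\,\arccos\frac s2=\frac2\pi\int_0^{\pi/3}\!d\phi\,\ln^2(2\cos\phi)=\frac{\pi^2}{54}.\tag{15}
$$
The last step uses the classical values $\pi^3/24$ and $7\pi^3/216$ of the $\phi$ integral over $(0,\pi/2)$ and $(\pi/3,\pi/2)$ [13].

**The case $\Delta_1<r$.** Gluon 2 can be separate only if $\Delta_2>r$, and there the cascade gives $C_i^2/(\Delta_1^2\Delta_2^2)$. The $k_\perp$ algorithm deals with gluon 2 first, and merges it with gluon 1 if $\Delta_{12}<r$. C/A does so only if $\Delta_{12}<\Delta_1$. Anti-$k_\perp$ absorbs gluon 1 first and never does so. In units of $\pi^2/54$:

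| region, with $\Delta_1<r<\Delta_2$ | $\int1/(\Delta_1^2\Delta_2^2)$ | $\int U$ | gluon 2 is separate for |
|---|---|---|---|
| $\Delta_{12}>r$ | cancels against the cascade | $4$ | all three |
| $\Delta_1<\Delta_{12}<r$ | $4$ | $7+1-4=4$ | C/A, anti-$k_\perp$ |
| $\Delta_{12}<\Delta_1$ | $1$ | $7+4-1=10$ | anti-$k_\perp$ |

In the first row, the first and last terms of $U$ cancel under $\Delta_2\leftrightarrow\Delta_{12}$, leaving $J_1$. The other entries use $J_3/2$, $J_4$ and $J_2-J_4$.

A row in which gluon 2 is separate contributes $\frac12C_iC_A\int U$. A row in which it is not contributes $-C_i^2\int1/(\Delta_1^2\Delta_2^2)$. The sums are the three values of $d_0$ in Eq. (4).

**The case $\Delta_1>r$.** In all three algorithms, gluon 2 is separate exactly when $\Delta_2,\Delta_{12}>r$. The $C_i^2$ term differs from the cascade by $-J_1$.

In $U$, the first and last terms again cancel. Impose $\Delta_1<\Lambda$ with $\Lambda\gg r$, and compare the middle term with its integral over $r<\Delta_2,\Delta_{12}<\Lambda$, which is $\ln^2(\Lambda^2/r^2)$. The upper end adds $J_1+2J_2-J_3=0$ and the lower end subtracts $J_1$. The cascade gives $\frac12C_iC_A\ln^2(\Lambda^2/r^2)$. Thus $d_1=-J_1(C_i^2+\frac12C_iC_A)$, as in Eq. (4).

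#### 3.4.2 The threshold of the Lund count

The same integrals give the term postponed in Sect. 3.3.1. Let gluon 1 lie between the radii and above threshold, and let $\Delta$ be the distance at which C/A merges gluon 2. This gluon is counted if $\omega_2>k_c/\Delta$, so its energy integral contains $a(u-1)\ln\Delta^2$.

Write $\ln\Delta^2$ as $\int d\ln r'^2\,\Theta(\Delta>r')$ plus a constant. The constant drops out of the difference from the cascade by Eq. (11). The condition $\Delta>r'$ says that gluon 2 is a separate C/A precluster at radius $r'$.

By scale invariance, integrating over $r'$ at fixed $\Delta_1$ is the same as integrating over $\Delta_1$ at fixed $r'$. Therefore
$$C_ic_i=(d_0+d_1)_{\rm C/A}.$$
Multiplying by the emission rate and weight of gluon 1 gives the last term of Eq. (1).

### 3.5 The jet boundary

#### 3.5.1 One emission

Put the jet at the origin. One soft gluon gives the correction
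$$\mathbf\Gamma=\int_{|x|<R}\frac{d^2x}\pi\Big(\mathbf W(x)-\frac{C_i}{|x|^2}\Big).$$
In the Lund count its threshold is $k_c/|x|$ rather than $k_c/R$. This produces $\mathbf\Gamma'$, the same integral with an extra factor $\ln(|x|^2/R^2)$.

Both can be evaluated to all orders in $R$. Take rapidity and azimuth as the real and imaginary parts of $x$. Then
$$w_{kl}=|h_k-h_l|^2,\qquad h_k=\tfrac12\coth\tfrac12(x-x_k),$$
with $h=\mp\frac12$ for the beams. Let $\sum_{m\ge0}g^{kl}_mx^m$ be the regular part of $h_k-h_l$ at the origin. Different powers of $x$ are orthogonal on a disc, and the pole reproduces $C_i/|x|^2$ by colour conservation. Hence
$$
\mathbf\Gamma=-\sum_{k<l}\mathbf T_k\!\cdot\!\mathbf T_l\sum_{m\ge0}\frac{|g^{kl}_m|^2R^{2m+2}}{m+1},\qquad
\mathbf\Gamma'=\sum_{k<l}\mathbf T_k\!\cdot\!\mathbf T_l\sum_{m\ge0}\frac{|g^{kl}_m|^2R^{2m+2}}{(m+1)^2}.\tag{16}
$$

The remaining terms of order $a$ carry no logarithm. Call two partons in the jet resolved if $\Delta>\epsilon$ and the softer has $\omega>\epsilon E_T$. This divides the NLO cross section into parts $\sigma_i(\epsilon)$ and $\sigma_{jk}(\epsilon)$, with one and two resolved partons.

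Subtract from each part its value to the same order in the cascade, supplemented by the soft emission $\mathbf\Gamma$ with $\omega<E_T$. The soft and collinear limits agree, so the differences have finite limits as $\epsilon\to0$. These are $\delta\sigma_i$ and $\delta\sigma_{jk}$. They sum to $\sigma-\sigma_B$, so $G(1)=1$. Taking such terms from the exact matrix element follows Refs. [2,5].

#### 3.5.2 Two gluons

For a real gluon at $x$, the cascade and the exponential in Eq. (6) together correspond to the following density for a softer gluon in the jet:
$$
\begin{aligned}
\overline W_2={}&\big\langle\tfrac12\{\mathbf W(x),\mathbf W(y)\}\big\rangle\,\Theta(|y|<R)\\
&+\frac{C_A\,\Theta(|x|<R)}{|x-y|^2}\Big[\frac{C_i}{|x|^2}\,\Theta(|x-y|<|x|)+\Big(\langle\mathbf W(x)\rangle-\frac{C_i}{|x|^2}\Big)\Theta(|x-y|<R)\Big].
\end{aligned}
$$
For $|x|>R$ the first term is simply the one that cancels the virtual correction in Eq. (9).

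Let $\Theta_{\rm jet}(x,y)$ be 1 if the jet algorithm puts the softer gluon in the jet, and 0 otherwise. The harder gluon has weight $f$ inside the jet and weight 1 outside. The correction is therefore the last term of Eq. (6), with
$$
e_1=\int_{|x|<R}\!\frac{d^2x}\pi\int\frac{d^2y}\pi\Big[\langle\mathbf W_2\rangle\,\Theta_{\rm jet}-\overline W_2\Big],\tag{17}
$$
and $e_0$ given by the same integral over $|x|>R$.

These integrals converge. The poles in $y$ cancel between the two terms. The limit $x\to0$ is integrable by Eq. (11). When $x$ approaches any other hard parton or a beam, the square bracket of Eq. (8) vanishes for each singular dipole.

For small $R$ they follow from Sect. 3.4.1 with $r$ replaced by $R$. If gluon 1 is inside the jet, gluon 2 is in the jet exactly when it is not separate. By Eq. (11), $e_1\to-d_0$, evaluated for the jet algorithm.

If gluon 1 is outside, gluon 2 must have $\Delta_2<R$, and for $k_\perp$ and C/A also $\Delta_2<\Delta_{12}$. Since Eq. (13) is symmetric in the two gluons, the table gives
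$$
e_0\to\frac{\pi^2}6C_iC_A\quad(\text{anti-}k_\perp),\qquad e_0\to\frac{2\pi^2}{27}C_iC_A-\frac{\pi^2}{54}C_i^2\quad(k_\perp,\ \text{C/A}).\tag{18}
$$

Coulomb phases add nothing at this accuracy. A single phase drops out because the Born colour matrix is real. Two phases act only through a wide-angle gluon, since collinear emission is proportional to the unit colour matrix, and this combination has deficit three. The super-leading logarithms [14] thus begin in the next tower. This completes the derivation of Eqs. (1)–(6).

### 3.6 Comparison with known results

Dropping all terms of deficit two leaves the coherent branching equations of Refs. [2,3] and one wide-angle gluon. Equation (16) gives $R^2$ for the beam–beam dipole and $R^2/4+R^4/288+\dots$ for a beam–jet dipole. These are the values $2D^{\rm la}$ of Ref. [5]. Equation (18) reproduces the small-$R$ non-global and clustering coefficients known from the jet mass [15].

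For a test at all orders, take the Lund count with $r\to0$, $n_f=0$ and fixed coupling. Put $\bar\alpha=4C_Aa$. Equation (1) gives the Laplace transform of the mean number of subjets, with respect to $\ln(E\theta/k_c)$, as
$$
\widetilde N(s)=\frac{1+2a\kappa_1+a\bar\alpha c_g/s^2}{(1-a\kappa_2)s+\frac{11}3C_Aa-\bar\alpha/s},
$$
where
$$
\kappa_1=-\!\int\! dz\,P_{g\to gg}\ln\max(z,\bar z)=C_A\Big(\frac{\pi^2}6-\frac{131}{72}+\frac{11}6\ln2\Big),\qquad\kappa_2=C_A\Big(\frac{67}9-\frac{2\pi^2}3\Big).
$$
With $\nu=\sqrt{\bar\alpha}\,\ln(E\theta/k_c)$, the NNDL term of the inverse transform is $a$ times
$$
C_A\Big(\frac{137}{36}+\frac{11}3\ln2-\frac{\pi^2}3\Big)\cosh\nu+\frac{\kappa_2}2\,\nu\sinh\nu+c_g(\cosh\nu-1)+\frac{121}{288}C_A\big(\nu^2\cosh\nu+3\nu\sinh\nu\big).
$$
This agrees term by term with $2\pi h^{(g)}_{3,\rm coll}$ of Ref. [5] in the same limit.

The quark terms can be tested separately. At fixed coupling, evolution in angle is governed by the spacelike anomalous dimensions [16]. For the inclusive count, linearizing the second line of Eq. (1) gives a flavour matrix with trace
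$$2C_A(K+D_g-D_q)+4C_FD_q=\tfrac19(26C_F-23C_A)\,n_f .$$
The $1/x$ coefficients of the two-loop spacelike kernels [17] are $\frac19(6C_F-23C_A)n_f$ for $P_{gg}$ and $\frac{20}9C_Fn_f$ for $P_{qq}$. They have the same sum.

### 3.7 Dependence on the preclustering algorithm

The preclustering algorithm enters only through $d_0$. This term has deficit two, so its effect follows by linearizing the double-logarithmic equation
$$\frac{\partial\ln Z_i}{\partial\ln\theta^2}=2aC_i\int_0^E\frac{d\omega}\omega\,(f_g-1).\tag{19}$$

By Eq. (4), the combination of $d_0$ for anti-$k_\perp$ plus $k_\perp$ minus twice C/A is $\frac{\pi^2}{18}C_i(C_A-C_i)$. This vanishes for gluons, so it leaves the right-hand side of Eq. (19) unchanged. Only the initial condition of the primary parton survives. For a jet from a Born parton $i$, with $t$ evaluated at $E_T$,
$$
P_n^{\text{anti-}k_\perp}+P_n^{k_\perp}-2P_n^{\rm C/A}=\frac{\pi^2}{36}\,C_i(C_A-C_i)\,t^2\,(P_{n-1}-P_n).\tag{20}
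$$
This holds to all orders at NNDL accuracy, for every $n$ and both counts. In gluon jets, each C/A rate lies midway between the other two.

The shift in the mean of the inclusive count is also explicit. Put $\lambda=\ln(R^2/r^2)$, $\xi=C_At\lambda$ and $\bar d_i=d_0+d_1$. Equation (19) gives $\partial_t\partial_\lambda N_i=C_iN_g$, and Eq. (3) adds $\frac12\bar d_it^2$ at $\lambda=0$. Solving by power series,
$$
\delta N_i=\frac{\bar d_i\,t^2}2+\frac{C_i}{C_A}\,\bar d_g\,t^2\Big[\frac{I_2(2\sqrt\xi)}\xi-\frac12\Big],\tag{21}
$$
where $I_2$ is a modified Bessel function. For anti-$k_\perp$, C/A and $k_\perp$, the constant $\bar d_g$ is $\pi^2C_A^2/18$ times $1$, $-1$ and $-3$.

For either flavour, anti-$k_\perp$ therefore gives the most preclusters and $k_\perp$ the fewest. A deficit for the $k_\perp$ algorithm was seen in the Monte Carlo results of Ref. [3], where NDL accuracy could not account for it.

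## 4 Conclusion

Preclustering of the kind proposed in Ref. [1] is calculable to all orders. Equations (1)–(6) give the rates one logarithmic order beyond Refs. [2,3]. They extend the accuracy of Ref. [5] from an unpreclustered mean to the whole preclustered distribution, with full colour.

For subjets counted with the exclusive $k_\perp$ algorithm itself, we claim only NDL accuracy, since the clustering corrections of that count have not been calculated here. A comparison with data also needs the finite, process-dependent integrals $\delta\sigma$, $e_0$ and $e_1$ to be evaluated at the chosen $R$. This has to be done only once for all multiplicities, thresholds and precluster radii.

## References

1. M.H. Seymour, hep-ph/0007051.
2. J.R. Forshaw and M.H. Seymour, hep-ph/9908307.
3. E. Gerwick, B. Gripaios, S. Schumann and B.R. Webber, arXiv:1212.5235.
4. R. Medves, A. Soto-Ontoso and G. Soyez, arXiv:2205.02861.
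5. R. Medves, A. Soto-Ontoso and G. Soyez, arXiv:2212.05076.
6. M. Dasgupta, F. Dreyer, G.P. Salam and G. Soyez, arXiv:1411.5182; M. van Beekveld et al., arXiv:2402.05170.
7. S. Catani, Yu.L. Dokshitzer, M.H. Seymour and B.R. Webber, Nucl. Phys. B406 (1993) 187; S.D. Ellis and D.E. Soper, hep-ph/9305266; Yu.L. Dokshitzer, G.D. Leder, S. Moretti and B.R. Webber, hep-ph/9707323; M. Wobisch and T. Wengler, hep-ph/9907280; M. Cacciari, G.P. Salam and G. Soyez, arXiv:0802.1189.
8. Yu.L. Dokshitzer, V.A. Khoze, A.H. Mueller and S.I. Troyan, *Basics of Perturbative QCD* (Editions Frontières, 1991).
9. S. Catani and M. Grazzini, hep-ph/9908523.
10. S. Catani, G. Marchesini and B.R. Webber, Nucl. Phys. B349 (1991) 635.
11. Yu.L. Dokshitzer, A. Lucenti, G. Marchesini and G.P. Salam, hep-ph/9707532.
12. M. Passare, Amer. Math. Monthly 115 (2008) 745.
13. L. Lewin, *Polylogarithms and Associated Functions* (North-Holland, 1981).
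14. J.R. Forshaw, A. Kyrieleis and M.H. Seymour, hep-ph/0604094; T. Becher, M. Neubert and D.Y. Shao, arXiv:2107.01212.
15. M. Dasgupta and G.P. Salam, hep-ph/0104277; A. Banfi, M. Dasgupta, K. Khelifa-Kerfa and S. Marzani, arXiv:1004.3483; N. Ziani, K. Khelifa-Kerfa and Y. Delenda, arXiv:2104.11060.
16. Yu.L. Dokshitzer, G. Marchesini and G.P. Salam, hep-ph/0511302; K. Lee, I. Moult and X. Zhang, arXiv:2409.19045.
17. R.K. Ellis, W.J. Stirling and B.R. Webber, *QCD and Collider Physics* (Cambridge University Press, 1996).
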